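\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{parskip}
\usepackage[top=2.5cm, left=3cm, right=3cm, bottom=3.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\bphi}{\bm\varphi}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Large Deviation Principle for Hamiltonian Systems on Intermediate Time Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of S.~Yan's large deviation principle for a planar Hamiltonian flow with small noise, projected onto the Reeb graph and observed on intermediate time scales.
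The theorem is deduced from one limit formula, which expresses the logarithm of the Laplace transform of an exit time through a distance on the graph.
The upper bound in this formula follows from the maximum principle.
The lower bound follows from two integrations by parts, in which the fast drift disappears because it preserves area.
No estimates on trajectories near saddle points or extrema are needed.
\end{abstract}

\section{Introduction}

Let $H$ be a smooth function on $\R^2$, and let $\phi_t$ be the flow of the Hamiltonian vector field
$$v=\nabla^\perp H=(-\partial_2H,\partial_1H).$$
This flow preserves both $H$ and area. We perturb it by a small non-degenerate noise:
\begin{equation}\label{eq:slow}
 d\tilde X^\e_t=v(\tilde X^\e_t)\,dt+\sqrt\e\,\sigma(\tilde X^\e_t)\,d\tilde W_t,\qquad \tilde X^\e_0=x_0,
\end{equation}
where $\sigma$ is a $2\times l$ matrix and $\tilde W$ is a Wiener process in $\R^l$.

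Two time scales are classical for \eqref{eq:slow}: times of order one, which are covered by the Freidlin--Wentzell theory of large deviations, and times of order $1/\e$, where the process averages to a diffusion on the Reeb graph of $H$ (see \cite{FW} for both).
Yan \cite{Yan} proved a large deviation principle on the graph for all the scales $\e^{\beta-1}$, $0<\beta<1$, between these two. Some estimates for $\beta=1/2$ had been obtained earlier in \cite{Freidlin}.
The main difficulty is the lower bound for paths that visit vertices.
In \cite{Yan}, extrema and saddles are handled by separate arguments.
At a saddle, the process is moved away from the separatrix through a chain of levels that are powers of $\e$.
This requires Morse coordinates, control of each passage near the saddle, and a limit theorem from \cite{HIKNP} for the first step.

Here we prove the same theorem without following trajectories near the critical points.
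We study the logarithm $w^\e$ of the Laplace transform of an exit time, suitably normalized.
Integrating its equation shows that $w^\e$ is bounded in the Sobolev space $H^1$.
The limit is constant along the flow, and an $H^1$ function cannot jump across a curve. This accounts for the passage through a separatrix.
A truncation argument then turns the resulting bound in the mean into a bound at every initial point, critical or not.

The tools are known, and only their combination for this problem appears to be new.
The limit formula is modeled on Varadhan's formula \cite{Varadhan} for diffusions without a fast drift.
Weak compactness of a logarithm, followed by a Tauberian argument, was used for symmetric semigroups by Hino and Ram\'irez \cite{HR}; see \cite{FZ} for recent small-time results with divergence-free drifts.
Convergence in $H^1$ to a first integral of a large drift comes from \cite{BHN}.
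The truncation method is that of De Giorgi and Stampacchia \cite{Stampacchia}, and supremum bounds that do not depend on an incompressible drift appear in \cite{BKNR,INRZ}.
The upper bound uses Evans's perturbed test functions \cite{Evans}.
Closely related averaging theorems for first-order Hamilton--Jacobi equations are proved in \cite{Kumagai,IK}, and large deviations for diffusions that already live on a graph are treated in \cite{FS}.
None of the results in these papers, or in \cite{Yan}, is used in our proofs.

Put $\eta=\e^\beta$, $\kappa=\e^{1-\beta}$, and $X^\e_t=\tilde X^\e_{t/\kappa}$. The generator of $X^\e$ is
$$L^\e=\kappa^{-1}v\cdot\nabla+\eta A,\qquad A=\frac12\sum_{i,j}a_{ij}\partial_i\partial_j,\qquad a=\sigma\sigma^*.$$
We use the following notation:
\begin{itemize}
\item $\Gamma$ is the Reeb graph, whose points are the connected components of the level sets of $H$. The map $Y:\R^2\to\Gamma$ is the projection, and $Y_t=Y(X_t^\e)$.
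\item $H$ serves as the coordinate on each edge, and a prime denotes the derivative in this coordinate. The metric $r$ on $\Gamma$ has length element $|dH|$.
\item $|\xi|_a^2=\xi\cdot a\xi$ for $\xi\in\R^2$.
\item If $y\in\Gamma$ is not a vertex, then
$$\Pi(y)=\oint_{Y^{-1}(y)}\frac{dl}{|\nabla H|},\qquad B^2(y)=\frac1{\Pi(y)}\oint_{Y^{-1}(y)}\frac{|\nabla H|_a^2}{|\nabla H|}\,dl$$
are the period of the orbit $Y^{-1}(y)$ and the time average of $|\nabla H|_a^2$ along it. Both are positive and continuous inside the edges. At the vertices, $B=0$.
\item $\Prob_x$ and $\E_x$ refer to the process $X^\e$ started at $x$, and $\Prob=\Prob_{x_0}$.
\end{itemize}

Section 2 contains the statements of the theorem and of the limit formula.
Sections 3 and 4 prove the two halves of the formula.
Section 5 converts it into estimates on probabilities, and Section 6 completes the proof.
The Appendix verifies some elementary facts about the metric on the graph.

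\section{Main Results}

We adopt the definition of \cite{FW}.

\begin{definition}\label{def:action}
Let $Z^\e$ be random elements of a metric space $(\mathcal X,\rho)$, let $S:\mathcal X\to[0,\infty]$, and let $\Phi(s)=\{S\le s\}$. We call $\eta^{-1}S$ the action functional of $Z^\e$ if:
\begin{enumerate}
\item[(0)] $\Phi(s)$ is compact for all $s\geq0$;
\item[(1)] given $z\in\mathcal X$ and $\delta,\gamma>0$, we have $\Prob(\rho(Z^\e,z)<\delta)\ge e^{-(S(z)+\gamma)/\eta}$ for small $\e$;
\item[(2)] given $s,\delta,\gamma>0$, we have $\Prob(\rho(Z^\e,\Phi(s))\ge\delta)\le e^{-(s-\gamma)/\eta}$ for small $\e$.
\end{enumerate}
\end{definition}

Fix $T>0$. Our space $\mathcal X$ consists of the paths $\bphi\in\mathbf C([0,T],\Gamma)$ with $\bphi_0=Y(x_0)$, and $\rho(\bphi,\bm\psi)=\max_t r(\bphi_t,\bm\psi_t)$. Write $\varphi_t$ for the value of $H$ at $\bphi_t$. If $\varphi$ is absolutely continuous, put
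$$S(\bphi)=\frac12\int_0^T\frac{|\dot\varphi_t|^2}{B^2(\bphi_t)}\,dt,$$
with $0/0=0$. Otherwise put $S(\bphi)=\infty$. The hypotheses are those of \cite{Yan}:
\begin{enumerate}
\item $H\in C^4(\R^2)$, and its second derivatives are bounded.
\item Outside a compact set, $H\ge A_1|x|^2$, $|\nabla H|\ge A_2|x|$, and $\Delta H\ge A_3$, where $A_1,A_2,A_3>0$.
\item The critical points of $H$ are non-degenerate and finite in number.
\item No component of a level set contains two critical points.
\item $\sigma$ is $C^1$ with bounded derivatives, and $a$ is bounded and uniformly elliptic.
\end{enumerate}

\begin{theorem}[Yan \cite{Yan}]\label{thm:main}
Under these hypotheses, for every $\beta\in(0,1)$ and $x_0\in\R^2$, the processes $Y(\tilde X^\e_{t\e^{\beta-1}})$, $0\le t\le T$, have the action functional $\e^{-\beta}S$ in $(\mathcal X,\rho)$.
\end{theorem}

The proof uses nothing about $\eta$ and $\kappa$ except that both tend to zero. It therefore applies to every time scale $t_\e$ with $t_\e\to\infty$ and $\e t_\e\to0$, the action functional being $(\e t_\e)^{-1}S$.

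We recall the standard picture of the level sets (see \cite[Chapter 8]{FW}). The map $Y$ is continuous and proper. The graph $\Gamma$ is finite and has one unbounded edge. It is a tree, since each closed orbit separates the plane. An exterior vertex corresponds to an extremum of $H$. An interior vertex corresponds to a saddle together with two homoclinic loops. Three edges meet there: the orbits of one edge approach both loops, and the orbits of each of the other two approach one loop.

Let $d$ be the path metric on $\Gamma$ with length element $|dH|/B$. By a \emph{test function} we mean a continuous $f:\Gamma\to\R$ that is smooth inside the edges and satisfies $|f'|B\le1$, with $f'=0$ outside a compact set that contains no vertex. For such a function,
$$f\circ Y\in C^2(\R^2),\qquad v\cdot\nabla(f\circ Y)=0.$$
The next lemma, proved in the Appendix, says in particular that $S$ is the usual energy of a curve in $(\Gamma,d)$.

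\begin{lemma}\label{lem:metric}
(i) The metric $d$ is finite and defines the same topology as $r$. Its closed balls are compact.

(ii) Every $1$-Lipschitz function on $(\Gamma,d)$ can be approximated by test functions, uniformly on any given compact set.

(iii) For every $\bphi\in\mathbf C([0,T],\Gamma)$,
\begin{equation}\label{eq:energy}
 S(\bphi)=\sup_{0=t_0<\dots<t_n=T}\ \sum_{k=1}^n\frac{d(\bphi_{t_{k-1}},\bphi_{t_k})^2}{2(t_k-t_{k-1})}.
\end{equation}
\end{lemma}

Call a non-empty set $U\subset\Gamma$ \emph{regular} if it is open, bounded, and connected, and $\partial U$ contains no vertex. Then $\partial U$ is finite and non-empty, and $U$ lies on one side of each of its boundary points. Thus $D=Y^{-1}(U)$ is a bounded domain whose boundary consists of finitely many closed orbits. Let $\tau$ be the exit time of $X^\e$ from $D$, and let $d_U=d(\cdot,\partial U)$.

\begin{theorem}\label{thm:exit}
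For every regular $U$ and every $\theta>0$,
$$w^\e(x):=-\eta\log\E_x\exp\Big(-\frac{\theta^2\tau}{2\eta}\Big)\longrightarrow\theta\,d_U(Y(x))\qquad\text{as }\e\to0,$$
uniformly in $x\in\overline D$.
\end{theorem}

To derive an equation for $w^\e$, we use Schauder's existence theorem \cite[Theorem 6.14]{GT}. It states that in a bounded $C^{2,\alpha}$ domain, a uniformly elliptic operator with $C^\alpha$ coefficients and a non-positive zeroth-order coefficient has a solution of the Dirichlet problem in $C^{2,\alpha}(\overline D)$, for any $C^{2,\alpha}$ boundary data. Hence there is $u\in C^2(\overline D)$ with $L^\e u=\frac{\theta^2}{2\eta}u$ in $D$ and $u=1$ on $\partial D$. By It\^o's formula, $u(x)=\E_xe^{-\theta^2\tau/(2\eta)}\in(0,1]$. Therefore $w^\e=-\eta\log u$ belongs to $C^2(\overline D)$, is non-negative, vanishes on $\partial D$, and satisfies
\begin{equation}\label{eq:HJ}
 \mathcal H^\e[w^\e]=\frac{\theta^2}2,\qquad\text{where}\quad\mathcal H^\e[w]=\frac12|\nabla w|_a^2-\kappa^{-1}v\cdot\nabla w-\eta Aw.
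\end{equation}

\section{Lower bound for the Large Deviation Principle}

A lower bound on the Laplace transform is an upper bound on $w^\e$. We first prove it in the mean, and then at every point. In this section and the next, $U$ and $\theta$ are fixed. With $b_j=\sum_i\partial_ia_{ij}$, equation \eqref{eq:HJ} becomes
\begin{equation}\label{eq:div}
 |\nabla w^\e|_a^2-\theta^2=2\kappa^{-1}v\cdot\nabla w^\e+\eta\dv(a\nabla w^\e)-\eta\,b\cdot\nabla w^\e.
\end{equation}

\subsection{The estimate in the mean}

\begin{lemma}\label{lem:mean}
As $\e\to0$, $\int_D(w^\e-\theta\,d_U\circ Y)_+\,dx\to0$.
\end{lemma}

\begin{proof}
\textbf{i.} \emph{Compactness.} Multiply \eqref{eq:div} by a function $\psi\in C^1(\overline D)$ with $\psi\ge0$ and $v\cdot\nabla\psi=0$, and integrate over $D$. The term with $\kappa^{-1}$ drops out, because $\psi\,v\cdot\nabla w^\e=\dv(\psi w^\e v)$ and $w^\e=0$ on $\partial D$. On the boundary, $\nabla w^\e$ is a non-positive multiple of the outer normal, so the boundary term produced by $\dv(a\nabla w^\e)$ is non-positive. Hence
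\begin{equation}\label{eq:H1}
 \int_D\psi\,\big(|\nabla w^\e|_a^2-\theta^2\big)\,dx\le-\eta\int_D(a\nabla\psi+\psi b)\cdot\nabla w^\e\,dx\le C_\psi\,\eta\,\|\nabla w^\e\|_{L^2(D)}.
\end{equation}
The choice $\psi=1$ shows that $w^\e$ is bounded in $H^1_0(D)$. By Rellich's theorem, every sequence $\e\to0$ has a subsequence along which $w^\e$ converges to some $w^0$, weakly in $H_0^1(D)$ and strongly in $L^2(D)$. It suffices to prove that $w^0\le\theta\,d_U\circ Y$ almost everywhere.

By \eqref{eq:H1} and weak lower semicontinuity, for every $\psi$ as above,
\begin{equation}\label{eq:limit}
 \int_D\psi\,|\nabla w^0|_a^2\,dx\le\theta^2\int_D\psi\,dx.
\end{equation}
Multiplying \eqref{eq:div} instead by $\kappa\zeta$, with an arbitrary $\zeta\in C_c^\infty(D)$, and integrating by parts gives $\int_D\zeta\,v\cdot\nabla w^\e\,dx=O(\kappa)$. Thus $v\cdot\nabla w^0=0$. We extend $w^0$ by zero to an element of $H^1(\R^2)$, and this identity remains true.

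\textbf{ii.} \emph{The edges.} Near a non-critical point, take coordinates $(\xi,H)$, in which $v$ is a non-vanishing multiple of $\partial_\xi$. On a coordinate rectangle, $w^0$ is an $H^1$ function with $\partial_\xi w^0=0$. So it agrees almost everywhere with an absolutely continuous function of $H$ alone. Consequently, $w^0$ has a version that is continuous at all non-critical points and constant on every orbit. This includes the homoclinic loops.

Over the interiors of the edges we can now write $w^0=g\circ Y$, with $g$ locally absolutely continuous. The function $g$ vanishes outside $\overline U$, and by continuity also on $\partial U$. In \eqref{eq:limit}, take $\psi=\zeta\circ Y$, where $\zeta\ge0$ is smooth and compactly supported in $U$ and in the interior of one edge. The coarea formula gives
$$\int\zeta\,|g'|^2B^2\,\Pi\,dH\le\theta^2\int\zeta\,\Pi\,dH.$$
Hence $|g'|B\le\theta$ almost everywhere. That is, $g$ is $\theta$-Lipschitz with respect to $d$ on each edge, and so it has limits at the vertices along each edge.

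\textbf{iii.} \emph{The vertices.} Suppose that the orbits of an edge approach a homoclinic loop. Since $w^0$ is continuous at the points of the loop, the corresponding limit of $g$ equals the value of $w^0$ on the loop. At an interior vertex, one edge approaches both loops, so the values on the two loops coincide. The limits along all three edges are therefore equal.

Thus $g$ extends to a $\theta$-Lipschitz function on $(\Gamma,d)$ that vanishes on $\partial U$. It follows that $g\le\theta\,d_U$.
\end{proof}

\subsection{The estimate at every initial point}

The following form of the De Giorgi--Stampacchia argument does not depend on the size of the drift or of the viscosity.

\begin{lemma}\label{lem:trunc}
Let $p\in C^2(\overline D)$ satisfy $p\le0$ on $\partial D$ and
\begin{equation}\label{eq:sub}
 |\nabla p|^2\le M+\alpha_1\,v\cdot\nabla p+\alpha_2\dv(a\nabla p)\quad\text{in }D,
\end{equation}
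with constants $M>0$, $\alpha_1\in\R$, and $\alpha_2\ge0$. Then $\max_{\overline D}p\le3\big(M\int_Dp_+\,dx\big)^{1/3}$.
\end{lemma}

\begin{proof}
For $s\ge0$, let $m(s)$ be the area of $\{p>s\}$, and let $J(s)=\int_D(p-s)_+\,dx$. Fix $s>0$ and multiply \eqref{eq:sub} by $q(p)$, where $q(u)=\min\{1,n(u-s)_+\}$. The function $q(p)$ is Lipschitz and has compact support in $D$. If $Q$ is the primitive of $q$ with $Q(0)=0$, then
$$\int_Dq(p)\,v\cdot\nabla p\,dx=\int_D\dv(Q(p)v)\,dx=0,$$
$$\int_Dq(p)\dv(a\nabla p)\,dx=-\int_Dq'(p)|\nabla p|_a^2\,dx\le0.$$
Letting $n\to\infty$, we obtain $\int_{\{p>s\}}|\nabla p|^2dx\le Mm(s)$.

Now apply the planar Sobolev inequality $\|h\|_{L^2}\le\|\nabla h\|_{L^1}$ to the compactly supported function $h=(p-s)_+$. Together with two uses of the Cauchy--Schwarz inequality, it gives
$$J(s)\le m(s)^{1/2}\|h\|_{L^2}\le m(s)^{1/2}\|\nabla h\|_{L^1}\le m(s)\|\nabla h\|_{L^2}\le M^{1/2}m(s)^{3/2}.$$
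The function $J$ is Lipschitz, and $J'=-m$ almost everywhere. On the interval $0<s<\max p$ it is positive, so there $(J^{1/3})'\le-\frac13M^{-1/3}$ almost everywhere. Hence this interval has length at most $3(MJ(0))^{1/3}$.
\end{proof}

\begin{lemma}\label{lem:lower}
$\varlimsup_{\e\to0}\max_{\overline D}\,(w^\e-\theta\,d_U\circ Y)\le0$.
\end{lemma}

\begin{proof}
Given $\delta>0$, choose a test function $f$ with $|f-d_U|\le\delta$ on $\overline U$. Put $F=\theta(f\circ Y+\delta)$ and $p^\e=w^\e-F$. Since $F\ge\theta\,d_U\circ Y$ on $\overline D$, we have $p^\e\le0$ on $\partial D$, and $\int_Dp^\e_+\,dx\to0$ by Lemma~\ref{lem:mean}.

By ellipticity and Young's inequality, there are constants $c,C>0$, independent of $\e\le1$, such that
$$|\nabla w^\e|_a^2+\eta\,b\cdot\nabla w^\e\ge c|\nabla p^\e|^2-C,\qquad|\dv(a\nabla F)|\le C.$$
Moreover, $v\cdot\nabla w^\e=v\cdot\nabla p^\e$. So \eqref{eq:div} implies \eqref{eq:sub} for $p^\e$, with $M=(\theta^2+2C)/c$. Lemma~\ref{lem:trunc} yields $\varlimsup\max p^\e\le0$. Since $F\le\theta\,d_U\circ Y+2\theta\delta$ and $\delta$ is arbitrary, the claim follows.
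\end{proof}

\section{Upper bound for the Large Deviation Principle}

For the opposite inequality, we compare $w^\e$ with a slightly corrected test function. Test functions are constant near the vertices, so averaging is needed only along orbits of bounded period.

\begin{lemma}\label{lem:upper}
$\varliminf_{\e\to0}\min_{\overline D}\,(w^\e-\theta\,d_U\circ Y)\ge0$.
\end{lemma}

\begin{proof}
Fix $0<\theta_1<\theta$ and $\delta>0$, and choose a test function $f$ with $|f-d_U|\le\delta$ on $\overline U$. Put $F=\theta_1f\circ Y$ and $G=\frac12|\nabla F|_a^2$. The function $G$ is non-negative and $C^1$. It vanishes outside a compact union of closed orbits, whose periods are bounded by some $\Pi_*$. Its average over each of these orbits is $\frac12\theta_1^2|f'|^2B^2\le\theta_1^2/2$. Define the $C^1$ function
$$\chi(x)=\int_0^N\Big(1-\frac sN\Big)G(\phi_sx)\,ds.$$
Since $v\cdot\nabla(G\circ\phi_s)=\frac{d}{ds}G\circ\phi_s$, an integration by parts in $s$ gives
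$$G+v\cdot\nabla\chi=\frac1N\int_0^NG\circ\phi_s\,ds\le\frac{\theta_1^2}2\Big(1+\frac{\Pi_*}N\Big)<\frac{\theta^2}2,$$
where we have fixed a large $N$. After mollification, we may assume that $\chi$ is smooth and that still $G+v\cdot\nabla\chi<\theta^2/2$ on $\overline D$.

Let $V^\e=F-\kappa\chi$. Then $\mathcal H^\e[V^\e]\to G+v\cdot\nabla\chi$ uniformly on $\overline D$, so $\mathcal H^\e[V^\e]<\theta^2/2$ for small $\e$. At an interior minimum of $w^\e-V^\e$, we would have $\nabla w^\e=\nabla V^\e$ and $Aw^\e\ge AV^\e$. This would give $\mathcal H^\e[w^\e]\le\mathcal H^\e[V^\e]$, contrary to \eqref{eq:HJ}. The minimum is therefore attained on $\partial D$, where $w^\e=0$ and $F\le\theta_1\delta$. Thus
$$w^\e\ge\theta_1(d_U\circ Y-2\delta)-2\kappa\max_{\overline D}|\chi|\quad\text{on }\overline D.$$
Let $\e\to0$, and then $\delta\to0$ and $\theta_1\to\theta$.
\end{proof}

Lemmas~\ref{lem:lower} and \ref{lem:upper} together prove Theorem~\ref{thm:exit}.

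\section{Transition Estimates and Exponential Tightness}

From now on we need only Theorem~\ref{thm:exit}, Lemma~\ref{lem:metric}, and the strong Markov property. We first invert the Laplace transform by the change of measure familiar from the G\"artner--Ellis theorem \cite[Section 2.3]{DZ}.

\begin{lemma}\label{lem:tauber}
Let $U$ be regular and $t>0$. Suppose that $Y(x_\e)\to y\in U$ along a sequence $\e\to0$, and let $R=d_U(y)$. Along this sequence,
$$\eta\log\Prob_{x_\e}(\tau\le t)\to-\frac{R^2}{2t}.$$
\end{lemma}

\begin{proof}
Put $\Lambda(\theta)=\E_{x_\e}e^{-\theta^2\tau/(2\eta)}$. By Theorem~\ref{thm:exit}, $\eta\log\Lambda(\theta)\to-\theta R$ for each $\theta>0$. The upper bound follows from $\Prob_{x_\e}(\tau\le t)\le e^{\theta^2t/(2\eta)}\Lambda(\theta)$ with $\theta=R/t$.

For the lower bound, take $0<t_0<t$ and $\theta$ such that $\theta t_0<R<\theta t$. Let $\mathbf Q$ be the probability measure with density $e^{-\theta^2\tau/(2\eta)}/\Lambda(\theta)$ with respect to $\Prob_{x_\e}$. By Chebyshev's inequality, the quantity
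$$e^{(\theta_1^2-\theta^2)s/(2\eta)}\,\Lambda(\theta_1)/\Lambda(\theta)$$
bounds $\mathbf Q(\tau>t)$ if $s=t$ and $0<\theta_1<\theta$. It bounds $\mathbf Q(\tau<t_0)$ if $s=t_0$ and $\theta_1>\theta$. Its logarithm, multiplied by $\eta$, tends to $(\theta_1-\theta)\big(\frac{\theta_1+\theta}2s-R\big)$. In both cases this is negative for $\theta_1$ close to $\theta$. Hence $\mathbf Q(t_0\le\tau\le t)\to1$, and for small $\e$,
$$\Prob_{x_\e}(\tau\le t)\ge\tfrac12\,e^{\theta^2t_0/(2\eta)}\Lambda(\theta).$$
So $\varliminf\eta\log\Prob_{x_\e}(\tau\le t)\ge\theta^2t_0/2-\theta R$. Let $t_0\to t$, which forces $\theta\to R/t$.
\end{proof}

\begin{lemma}\label{lem:transition}
Let $t>0$.

(i) For every compact $K\subset\Gamma$ and every $R\ge0$,
$$\varlimsup_{\e\to0}\eta\log\sup_{x:\,Y(x)\in K}\Prob_x\Big(\max_{s\le t}d(Y_s,Y_0)\ge R\Big)\le-\frac{R^2}{2t}.$$

(ii) For all $y,z\in\Gamma$ and $h>0$,
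$$\varliminf_{\e\to0}\eta\log\inf_{x:\,d(Y(x),y)\le h}\Prob_x\big(d(Y_t,z)\le h\big)\ge-\frac{(d(y,z)+2h)^2}{2t}.$$
\end{lemma}

\begin{proof}
By compactness, it is enough in both parts to consider a sequence of initial points $x_\e$ such that $Y(x_\e)$ converges, say to $y'$. Note that the open $d$-balls about $y'$ are regular for all but finitely many radii.

(i) We may assume $R>0$. Take a regular ball about $y'$ of radius $R'<R$. For small $\e$, the event in question forces an exit from this ball by time $t$. Apply Lemma~\ref{lem:tauber} and let $R'\to R$.

(ii) Choose a point $z'\ne y'$ that is not a vertex and satisfies $d(z',z)<h/2$. Then $R:=d(y',z')\le d(y,z)+2h$. Take a regular ball about $y'$ of radius $R'>R$, remove $z'$ from it, and let $U$ be the component containing $y'$. This set is regular, and $d_U(y')=R$.

By Lemma~\ref{lem:tauber}, the process $Y_s$ leaves $U$ by time $t$ with probability $\exp(-(R^2+o(1))/(2t\eta))$. By the same lemma, it leaves the ball by that time with an exponentially smaller probability. So it hits $z'$ by time $t$ with probability at least $\exp(-(R^2+o(1))/(2t\eta))$. By the strong Markov property and (i) with $K=\{z'\}$, it then stays within $h/2$ of $z'$ for a further time $t$, with conditional probability tending to one. On this event, $d(Y_t,z)\le h$.
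\end{proof}

Part (i) also gives the tightness estimate that we need. For $\delta>0$ and $n\in\mathbb N$, put
$$t_k=\frac{kT}n,\qquad\omega_k=\max_{t_{k-1}\le t\le t_k}d(Y_t,Y_{t_{k-1}}),\qquad\Omega_n=\{\omega_1<\delta,\dots,\omega_n<\delta\}.$$
Let $K_n$ be the closed $d$-ball of radius $n\delta$ about $Y(x_0)$. If $\omega_j<\delta$ for all $j<k$, then $Y_{t_{k-1}}\in K_n$. Split the complement of $\Omega_n$ according to the first $k$ with $\omega_k\ge\delta$. The Markov property and Lemma~\ref{lem:transition}(i) with $K=K_n$ give
\begin{equation}\label{eq:tight}
 \varlimsup_{\e\to0}\eta\log\Prob(\Omega_n^c)\le-\frac{n\delta^2}{2T}.
\end{equation}

\section{Proof of the Main Result}

The remaining step is the usual approximation by polygons, as in the proof of Schilder's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the three conditions of Definition~\ref{def:action}.

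\textbf{i.} \emph{Condition (0).} By \eqref{eq:energy}, $S$ is a supremum of continuous functions, so it is lower semicontinuous. The same formula gives
\begin{equation}\label{eq:holder}
 d(\bphi_t,\bphi_{t'})\le\sqrt{2S(\bphi)|t-t'|}.
\end{equation}
By Lemma~\ref{lem:metric}(i) and the Arzel\`a--Ascoli theorem, $\Phi(s)$ is compact.

In conditions (1) and (2), the process is compared with paths that lie in a fixed compact subset of $\Gamma$. Near such a set, closeness in $d$ implies closeness in $r$, uniformly. We may therefore replace $\rho$ by $\rho_d(\bphi,\bm\psi)=\max_td(\bphi_t,\bm\psi_t)$.

\textbf{ii.} \emph{Condition (1).} Let $S(\bphi)<\infty$ and $\delta,\gamma>0$. Choose $n$ such that $n\delta^2/(2T)>S(\bphi)+\gamma$. By \eqref{eq:energy}, there is $h\in(0,\delta)$ with
$$\frac n{2T}\sum_{k=1}^n\big(d(\bphi_{t_{k-1}},\bphi_{t_k})+2h\big)^2<S(\bphi)+\frac\gamma2.$$
By the Markov property and Lemma~\ref{lem:transition}(ii), the event
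$$\Omega'=\{d(Y_{t_k},\bphi_{t_k})\le h\ \text{ for }0\le k\le n\}$$
has probability at least $e^{-(S(\bphi)+\gamma/2)/\eta}$ for small $\e$. Subtracting the probability in \eqref{eq:tight}, we get $\Prob(\Omega'\cap\Omega_n)\ge e^{-(S(\bphi)+\gamma)/\eta}$ for small $\e$. On this intersection, for $t\in[t_{k-1},t_k]$, inequality \eqref{eq:holder} and the choice of $n$ give
$$d(Y_t,\bphi_t)\le\omega_k+h+\sqrt{2S(\bphi)T/n}<3\delta.$$
Since $\delta$ is arbitrary, this proves (1).

\textbf{iii.} \emph{Condition (2).} Let $s,\delta,\gamma>0$, and choose $n$ such that $n\delta^2/(2T)>s$. Let $\bm\pi$ be the path that on each interval $[t_{k-1},t_k]$ follows the geodesic from $Y_{t_{k-1}}$ to $Y_{t_k}$ with constant $d$-speed. This speed is at most $n\omega_k/T$, so $S(\bm\pi)\le\frac n{2T}\sum_k\omega_k^2$ by \eqref{eq:energy} and the Cauchy--Schwarz inequality. On $\Omega_n$ we have $\rho_d(Y_\cdot,\bm\pi)<2\delta$. Hence
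$$\Omega_n\cap\{\rho_d(Y_\cdot,\Phi(s))\ge2\delta\}\subset\Omega_n\cap\Big\{\frac n{2T}\sum_{k=1}^n\omega_k^2>s\Big\}.$$
Round each $\omega_k$ down to a multiple $R_k$ of a small fixed number. This covers the event on the right by finitely many events
$$\{R_k\le\omega_k<\delta\ \text{ for }1\le k\le n\},\qquad\text{where}\quad\frac n{2T}\sum_{k=1}^nR_k^2\ge s-\frac\gamma2.$$
By the Markov property and Lemma~\ref{lem:transition}(i) with $K=K_n$, each of them has probability at most $\exp(-(s-\gamma/2+o(1))/\eta)$. Adding the probability in \eqref{eq:tight}, we obtain
$$\Prob\big(\rho_d(Y_\cdot,\Phi(s))\ge2\delta\big)\le e^{-(s-\gamma)/\eta}$$
for small $\e$. This proves (2).
\end{proof}

\appendix
\section{Appendix}

We prove the three parts of Lemma~\ref{lem:metric} in order.

\textbf{Part 1.} Let $O$ be a vertex and $\mathbf x$ the corresponding critical point. Near $\mathbf x$, non-degeneracy gives $|\nabla H(x)|\ge c|x-\mathbf x|$, while $|H(x)-H(\mathbf x)|\le C|x-\mathbf x|^2$. On the rest of the preimage of a small neighborhood of $O$, $|\nabla H|$ is bounded away from zero. So $|\nabla H|_a^2\ge c'|H-H(\mathbf x)|$ on this whole preimage. Averaging over orbits, we get $B^2\ge c'|H-H(\mathbf x)|$ near $O$. Thus $1/B$ is integrable near every vertex.

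Hypotheses 1, 2, and 5 give $|\nabla H|_a^2\le C(1+|x|^2)\le C'(1+|H|)$, and so $B^2\le C'(1+|H|)$. In particular, $B$ is bounded on compact sets, and the unbounded edge has infinite $d$-length. Therefore $\int dH/B$ maps each bounded closed edge homeomorphically onto a compact interval, and the unbounded edge onto a closed half-line. This proves (i).

\textbf{Part 2.} Let $g$ be $1$-Lipschitz on $(\Gamma,d)$, and let $K$ be compact. We may assume that $K$ is connected. On each edge, $g$ is absolutely continuous and $|g'|\le1/B$ almost everywhere. Multiply $g'$ by a constant slightly less than one, cut it off near the vertices and outside $K$, and mollify. Since $1/B$ is integrable on $K$ and continuous inside the edges, we obtain in this way a smooth function $q$, compactly supported inside the edges, with $|q|B\le1$ and with $\int_K|q-g'|\,|dH|$ as small as we wish.

As $\Gamma$ is a tree, there is a continuous function $f$ with $f'=q$ that agrees with $g$ at one point of $K$. It is a test function, and $\max_K|f-g|\le\int_K|q-g'|\,|dH|$. This proves (ii).

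\textbf{Part 3.} Denote the right-hand side of \eqref{eq:energy} by $\mathcal E$. Suppose first that $S(\bphi)<\infty$, and let $f$ be a test function. Locally in time, $f(\bphi_u)$ is either constant or a smooth function of $\varphi_u$. So it is absolutely continuous, and
$$|f(\bphi_t)-f(\bphi_s)|\le\int_s^t\frac{|\dot\varphi_u|}{B(\bphi_u)}\,du\qquad\text{for }s<t.$$
Approximating $d(\cdot,\bphi_s)$ by test functions, we see that the same integral bounds $d(\bphi_s,\bphi_t)$. The Cauchy--Schwarz inequality now gives $\mathcal E\le S(\bphi)$.

Conversely, suppose that $\mathcal E<\infty$. Since $B$ is bounded on compact sets, $|\varphi_t-\varphi_s|\le C\,d(\bphi_s,\bphi_t)$. For disjoint intervals $(s_j,s_j')$, the Cauchy--Schwarz inequality gives
$$\sum_j|\varphi_{s_j'}-\varphi_{s_j}|\le C\Big(2\mathcal E\sum_j(s_j'-s_j)\Big)^{1/2}.$$
Hence $\varphi$ is absolutely continuous. With $t_k=kT/n$, define $q_n(t)=\frac nT\,d(\bphi_{t_{k-1}},\bphi_{t_k})$ for $t\in[t_{k-1},t_k)$. Then $\frac12\int_0^Tq_n^2\,dt\le\mathcal E$. If $\dot\varphi_t$ exists and $\bphi_t$ is not a vertex, then $q_n(t)\to|\dot\varphi_t|/B(\bphi_t)$. At almost every time when $\bphi_t$ is a vertex, $\dot\varphi_t=0$, because the derivative of an absolutely continuous function vanishes almost everywhere on each level set. At such times the integrand in $S$ is zero. Fatou's lemma gives $S(\bphi)\le\mathcal E$, which proves (iii). \qed

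\end{document}
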